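# The exact ramification break of torsion points on $p$-divisible groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iovita, Morrow and Zaharescu proved that a "strict" formal group over an unramified base has tamely ramified $p$-torsion. We replace this sufficient condition by an exact formula for the highest ramification break of a point of an arbitrary commutative finite flat $p$-group scheme. The formula holds for all non-rational points if $e<p-1$. For general $e$, it holds for all points whose order modulo rational points exceeds a bound depending only on $e$. In particular, for $e<p-1$, a $p$-divisible group has tame $p$-torsion if and only if its Hodge–Tate decomposition is integral. We also compute the size of the Kähler differentials of torsion points of formal groups over the Witt vectors, and we determine all lifts with tame $p$-torsion of a given $p$-divisible group.

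## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p>2$. Ramification questions over a perfect residue field reduce to this case. Put $W=W(k)$. Let $e$ and $\mathfrak D_K$ be the ramification index and the different of $K$ over $W[1/p]$. Normalize $v(p)=1$, let $C$ be the completion of $\overline K$, and set
$$\rho=\frac1{p-1},\qquad \mathcal O=\mathcal O_{\overline K},\qquad \Omega=\Omega^1_{\mathcal O/\mathcal O_K},\qquad \mathcal O^{(1)}=\ker(d:\mathcal O\to\Omega).$$

For a finite Galois extension $L\ne K$, let $\operatorname{br}(L)\ge0$ be the largest break in Serre's upper numbering. It is zero exactly when $L/K$ is tame. Put
$$c(L)=\frac{\operatorname{br}(L)+1}{e},\qquad c(K)=0 .$$
For a $\overline K$-point $P$ of a $K$-scheme, $\operatorname{br}(P)$ and $c(P)$ refer to the Galois closure of $K(P)$.

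### Previous results

Iovita, Morrow and Zaharescu [IMZ] prove two theorems for $e=1$.

* **(A)** For the formal group of an abelian variety with good reduction, there is an $n_0$ such that no torsion point of order at least $p^{n_0}$ has all its coordinates in $\mathcal O^{(1)}$. The integer $n_0$ is not specified and depends on the variety.
* **(B)** If $\mathcal F$ is a strict formal group and $0\ne P=(x_1,\dots,x_g)\in\mathcal F[p]$, then $K(P)/K$ is tame and $\mathcal O_{K(P)}=W[x_1,\dots,x_g]$. Hence $n_0=1$ in this case.

Here *strict* means that the lowest-degree forms of the components of $[p]$ modulo $p$ have equal degree and no nontrivial common zero. Theorem (B) extends results of Serre [Se] and Arias-de-Reyna [Ar].

For a finite flat group scheme killed by $p^n$, Fontaine [F85] proved the upper bound $c(P)\le n+\rho$. Hattori [Ha] and Caruso–Liu [CL] proved upper bounds for semistable representations. Sen's theorem [Sen] gives the breaks in a $p$-adic Lie tower up to a bounded error that depends on the tower.

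Raynaud [Ra] described the simple group schemes, and Abrashkin [Ab] studied the Galois modules of group schemes over $W$ killed by $p$. For ordinary elliptic curves there is the tameness criterion of Gross [Gr]. Ozeki and Yoshida [OY], building on Kraus [Kr], determine the highest break of $\mathbb Q_p(E[p])$ for every elliptic curve $E/\mathbb Q_p$. I know of no earlier exact formula valid in all dimensions and at all levels.

### New results

Throughout, $G=\operatorname{Spec}A$ is a commutative finite flat group scheme of $p$-power order over $\mathcal O_K$. For $P\in G(\overline K)=G(\mathcal O)$, let $p^{n(P)}$ be its order in $G(\overline K)/G(K)$.

A character $\chi\in G^D(\mathcal O)$ is a unit $\sum a_i\otimes f_i$ of $\mathcal O\otimes_{\mathcal O_K}A$. Following Fontaine [F82], put
$$\langle P,\chi\rangle=\chi(P)^{-1}\sum_i a_i\,d\bigl(f_i(P)\bigr)\in\Omega .$$
For $\eta\in\Omega$, let $\ell(\eta)\ge 0$ be the valuation of a generator of its annihilator. Define
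$$\lambda(P)=\max_\chi\ell\langle P,\chi\rangle,\qquad \ell(P)=\max_{f\in A}\ell\bigl(d(f(P))\bigr).$$
Thus $P\in G(\mathcal O^{(1)})$ if and only if $\ell(P)=0$.

**Theorem 1.** *Let $P\in G(\overline K)\setminus G(K)$. Then*
$$c(P)=\lambda(P)+\frac1{p-1}$$
*under any one of the following hypotheses:* (a) $e<p-1$; (b) $c(P)>n(P)\rho$; (c) $n(P)\ge16e^2$.

Some hypothesis is necessary. If $e>p-1$ and $p-1\nmid e$, a generator of $\mu_p$ has $c(P)=1/e<\rho$.

Now let $\mathcal G$ be a $p$-divisible group over $\mathcal O_K$ with Tate module $T$. By [Ta], $T\otimes C=V_0\oplus V_1$, where $V_i$ is a sum of copies of $C(i)$. Let $\Theta$ be the projection onto $V_1$. The valuation of a vector or an endomorphism of $T\otimes C$ is the least valuation of its coordinates in a basis of $T$. For $u\in T$, let $u_n$ be its image in $\mathcal G[p^n]$.

**Theorem 2.** *Let $u\in T$ and $n\ge1$.*

(a) *Suppose $e<p-1$. Then $u_n$ is $K$-rational if and only if $v(\Theta u)\ge n-1+\frac1e-\rho$. Otherwise*
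$$\operatorname{br}(u_n)=e\bigl(n-1-v(\Theta u)\bigr).$$
*If $\dim\mathcal G>0$, the highest break of $K(\mathcal G[p^n])$ is $e(n-1-v(\Theta))$. The extension $K(\mathcal G[p])/K$ is tame if and only if $\Theta$ preserves $T\otimes\mathcal O_C$.*

(b) *For any $e$, if $n(u_n)\ge16e^2$, then $c(u_n)=n-v(\Theta u)-v(\mathfrak D_K)$.*

The next theorem sharpens (A).

**Theorem 3.**

(a) *If $e<p-1$ and $P\notin G(K)$, then $\ell(P)\ge n(P)-1+\frac1e-\rho>0$. Hence $G(\mathcal O^{(1)})=G(K)$.*

(b) *For any $e$ and any $P$, we have $\ell(P)>n(P)-8e^2$.*

(c) *If $e=1$ and $P=(x_1,\dots,x_g)$ has exact order $p^n>1$ in a formal group of finite height over $W$, then*
$$\max_i\ell(dx_i)=n-v(p^{n-1}P).$$
*Here the valuation of a point is the least valuation of its coordinates.*

A formal group has no nonzero rational torsion when $e<p-1$. So in that range **$n_0=1$ for every formal group of finite height**. The constants $8e^2$ and $16e^2$ are not claimed to be optimal.

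Strictness is a condition on the special fibre. The last theorem finds the weakest such condition that forces tameness. For coprime $a,b\ge0$, let $H_{a,b}$ be Oort's minimal $p$-divisible group of dimension $a$ and height $a+b$, recalled in §7.

**Theorem 4.** *Let $G_0$ be a $p$-divisible group over $k$ of dimension $g$ and height $g+r$. Parametrize its lifts to $W$ by $\mathbb A^{gr}(W)$ using Honda systems.*

(a) *A lift has tame $p$-torsion if and only if its parameter reduces into a closed subvariety $Z\subset\mathbb A^{gr}_k$. We have $Z\cong\mathbb A_k^{gr-\nu}$, with $\nu$ given by (7.1). In particular, such lifts exist. Their $p$-torsion group schemes are all isomorphic.*

(b) *Every lift has tame $p$-torsion if and only if $G_0$ is a power of some $H_{a,b}$.*

(c) *Every principally polarized abelian variety over $k$ has a principally polarized lift to $W$ with tame $p$-torsion.*

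Strict groups fall under the case $a=1$ of (b). We recover all of (B) at the end of §7.

## 2. Preliminaries

**Discs.** For $r\in\mathbb Q$, let $D(a,r)=\{z\in\overline K:v(z-a)\ge r\}$. For $D=D(a,r)$ and a polynomial $f=\sum f_i(z-a)^i$, put
$$v_D(f)=\min_i\bigl(v(f_i)+ir\bigr)=\min_{z\in D}v(f(z)).$$
This is a valuation. We use three standard consequences of the theory of Newton polygons.

* The number of zeros of $f\neq0$ in $D$ is the largest $i$ attaining the minimum. It is unchanged by adding a polynomial of larger $v_D$.
* A polynomial without zeros in $D$ has constant valuation on $D$.
* If $f$ is nonconstant, then $f(D)=D\bigl(f(a),v_D(f-f(a))\bigr)$.

**Fields.** Let $L\ne K$ be a Galois extension of degree $N$ with group $\Gamma$. Choose a uniformizer $\pi$, with Eisenstein polynomial $h$. Put
$$\delta=v(h'(\pi)),\qquad s=\max_{\sigma\ne1}v(\sigma\pi-\pi).$$
Then $c:=c(L)=\delta+s$ by [F85, §1].

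We use the description of ramification by discs, as in [AS]. The function
$$r\longmapsto v_{D(\pi,r)}(h)=\sum_{\sigma\in\Gamma}\min\bigl(r,v(\sigma\pi-\pi)\bigr)$$
is strictly increasing and equals $\delta+r$ for $r\ge s$. For rational $t>0$, let $D_L(t)$ be the disc about $\pi$ on which it takes the value $t$. Then $D_L(c+x)=D(\pi,s+x)$ for $x\ge0$. The disc $D_L(t)$ contains just one root of $h$ if and only if $t>c$.

The set $\Sigma=\{\sigma:\sigma\pi\in D_L(c)\}$ is the last nontrivial ramification group, and it is normal in $\Gamma$. So if $L$ is the Galois closure of $K(P)$, then $\Sigma$ does not fix $P$.

Let $L_1\ne K$ be a Galois subextension, with corresponding data $\pi_1,h_1,\delta_1,s_1,c_1$. Write $\pi_1=\psi(\pi)$ with $\psi\in z\mathcal O_K[z]$. Then $h_1\circ\psi=hw$ with $w\in\mathcal O_K[z]$, and $w(0)=h_1(0)/h(0)$ is a unit. Hence $v(h_1(\psi(z)))=v(h(z))$ whenever $v(z)>0$. It follows that
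$$\psi(D_L(t))=D_{L_1}(t).\tag{2.1}$$

On $D=D_L(c)$ we use a coordinate $x$ with $z=\pi+\varpi x$ and $v(\varpi)=s$. A polynomial $f$ with $v_D(f)\ge0$ has a reduction $\bar f\in k[x]$. The points $\sigma\pi$, for $\sigma\in\Sigma$, reduce to distinct elements $x_\sigma\in k$.

**Lemma 2.1.** *For a function $\phi:\Gamma\to\mathcal O$, let $I_\phi$ be the polynomial of degree less than $N$ with $I_\phi(\sigma\pi)=\phi(\sigma)$. Its coefficients have valuation at least $-\delta$. Moreover $v_D(I_\phi)\ge0$ and $\deg\bar I_\phi<|\Sigma|$.*

*Proof.* We have $I_\phi=\sum\phi(\sigma)J_\sigma$, where
$$J_\sigma=\frac{h(z)}{h'(\sigma\pi)(z-\sigma\pi)} .$$
This gives the first claim. Also $v_D(J_\sigma)=s-\min(s,v(\sigma\pi-\pi))$. This is positive for $\sigma\notin\Sigma$. For $\sigma\in\Sigma$ it is zero, and $J_\sigma$ has $|\Sigma|-1$ zeros in $D$. ∎

**Differentials.** The map $\mathcal O\otimes_{\mathcal O_L}\Omega^1_{\mathcal O_L/\mathcal O_K}\to\Omega$ is injective [F82, §2]. Therefore $\ell(a\,d\pi)=\max(0,\delta-v(a))$ for $a\in\mathcal O$.

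The invariant differentials generate $\Omega^1_{A/\mathcal O_K}$, and their pullback along $P$ is additive in $P$. The element $\langle P,\chi\rangle$ is the image of the invariant differential $d\chi/\chi$ under the $\mathcal O$-linear extension of $P^*$. Consequently
$$\ell(pP)=\max(0,\ell(P)-1),\qquad\lambda(pP)=\max(0,\lambda(P)-1).\tag{2.2}$$
The pairing is Galois equivariant, so conjugate points have the same $\lambda$. If $P\notin G(K)$ and $L$ is the Galois closure of $K(P)$, then
$$\lambda(P)\le\ell(P)\le\delta<c(P).\tag{2.3}$$

A point $P\in G(\mathcal O_L)$ gives a point with values in $\mathcal O\otimes_{\mathcal O_K}\mathcal O_L=\mathcal O[z]/(h)$. We say that $F\in\mathcal O[z]$ *represents* $(P,\chi)$ if it lifts the value of $\chi$ at that point. In that case $F^p$ represents $(pP,\chi)$, and the definitions give
$$F(\sigma\pi)=\chi(\sigma P),\qquad \ell\langle\sigma P,\chi\rangle=\max\bigl(0,\delta-v(F'(\sigma\pi))\bigr).\tag{2.4}$$

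## 3. The exact formula

In §§3–4, $L$ is the Galois closure of $K(P)$. In this section $L_1$ is the Galois closure of $K(pP)$, and $c_1=c(pP)$.

Call $P$ *regular* if $c>\rho$, if $\lambda(P)=c-\rho$, and if
$$v_{D_L(c)}\bigl(F-F(\pi)\bigr)\ge\rho\tag{3.1}$$
for every uniformizer $\pi$, every $\chi$, and every $F$ representing $(P,\chi)$.

**Proposition 3.1.** *If $c>c_1+\rho$, then $P$ is regular.*

*Proof.* Let $D=D_L(c)$. The group $\Sigma$ fixes $L_1$. This is clear if $L_1=K$. Otherwise it follows from (2.1), since $\pi_1$ is the only root of $h_1$ in $D_{L_1}(c)$.

Fix $\chi$ and $F$, and put $f(\sigma)=\chi(\sigma P)$. The function $f^p$ factors through $\operatorname{Gal}(L_1/K)$. Choose a function $f_0$ on that quotient with $f_0^p=f^p$ and $f_0(1)=f(1)$.

We first find a polynomial $E_0$, with coefficients of valuation at least $-c_1$, such that
$$E_0(\sigma\pi)=f_0(\sigma)\quad(\sigma\in\Gamma),\qquad v_D(E_0-f(1))\ge c-c_1>\rho.\tag{3.2}$$
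If $L_1=K$, take $E_0=f(1)$. Otherwise let $E$ interpolate $f_0$ at the conjugates of $\pi_1$. By Lemma 2.1, $E-f(1)$ has valuation at least $0$ on $D(\pi_1,s_1)$. It vanishes at $\pi_1$, so it has valuation at least $c-c_1$ on $D(\pi_1,s_1+c-c_1)=D_{L_1}(c)$. By (2.1), we may take $E_0=E\circ\psi$.

Let $\zeta$ be a primitive $p$-th root of unity and put $\kappa=(\zeta-1)f(1)$, so that $v(\kappa)=\rho$. Since $f/f_0$ takes values in $\mu_p$, the function $\phi=(f-f_0)/\kappa$ takes values in $\mathcal O$. Division by the monic polynomial $h$ gives
$$F-E_0=\kappa I_\phi+hq ,$$
where the coefficients of $q$ have valuation at least $-c_1$. Hence $v_D(hq)\ge c-c_1>\rho$.

Combining this with (3.2), we see that $Y=(F-f(1))/\kappa$ satisfies $v_D(Y-I_\phi)>0$. By Lemma 2.1,
$$v_D(Y)\ge0,\qquad\deg\bar Y<|\Sigma| .$$
This proves (3.1). Differentiating in $x$ shows that $v(F'(\sigma\pi))\ge\rho-s$ for $\sigma\in\Sigma$, with equality exactly when $\bar Y'(x_\sigma)\ne0$. By (2.4), $\lambda(P)\le c-\rho$.

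For the reverse inequality, choose $\chi$ so that $f$ is nonconstant on $\Sigma$. For $\sigma\in\Sigma$ we have $f(\sigma)=\zeta^{a_\sigma}f(1)$ with $a_\sigma\in\mathbb F_p$, and $\bar Y(x_\sigma)=a_\sigma$. So $\bar Y$ is nonconstant.

Suppose that $\bar Y'=0$. Then $\bar Y=S^p$ for some $S\in k[x]$, and $S(x_\sigma)=a_\sigma$ because $a_\sigma\in\mathbb F_p$. The polynomial $S^p-S$ has degree less than $|\Sigma|$ and has $|\Sigma|$ roots, so it is zero. This makes $S$ constant, a contradiction.

Thus $\bar Y'$ is nonzero of degree less than $|\Sigma|$, so it is nonzero at some $x_\sigma$. For that $\sigma$ we have $\ell\langle\sigma P,\chi\rangle=c-\rho$. Hence $\lambda(P)=\lambda(\sigma P)\geq c-\rho$. ∎

**Proposition 3.2.** *If $pP$ is regular, then $P$ is regular and $c=c_1+1$.*

*Proof.* It suffices to prove $c\ge c_1+1$. Indeed, Proposition 3.1 then shows that $P$ is regular, and (2.2) gives $c-\rho=\lambda(pP)+1=c_1-\rho+1$.

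Suppose that $c<t:=c_1+1$, and let $D=D_L(t)$. Choose $\chi$ with $\ell\langle pP,\chi\rangle=c_1-\rho>0$. Let $E=\sum E_i(z-\pi_1)^i$ represent $(pP,\chi)$ with respect to $L_1$. By (3.1) and (2.4), we have $v(E_i)+is_1\ge\rho$ for $i\ge1$, with equality for $i=1$. Therefore, on $D_{L_1}(t)=D(\pi_1,s_1+1)$, the polynomial $E-E(\pi_1)$ has valuation $\rho+1$ and a single simple zero.

Since $t>c$, the polynomial $h$ has a single simple zero in $D$. So does $\psi-\pi_1$, because it divides $h_1\circ\psi=hw$. By (2.1), $E\circ\psi-E(\pi_1)$ has valuation $\rho+1$ and exactly one zero on $D$.

Let $F$ represent $(P,\chi)$. Both $F^p$ and $E\circ\psi$ represent $(pP,\chi)$, so they differ by an element of $h\mathcal O[z]$. Since $v_D(h)=t>\rho+1$, the polynomial $F^p-F(\pi)^p$ also has valuation $\rho+1$ and exactly one zero on $D$.

The image of $D$ under $F/F(\pi)$ is a disc $D(1,r)$. If $r>\rho$, then $v_D(F^p-F(\pi)^p)=r+1>\rho+1$, which is false. If $r\le\rho$, the image contains $\mu_p$. Then $F^p-F(\pi)^p$ has at least $p$ zeros in $D$, which is also false. ∎

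*Proof of Theorem 1(a), (b) and Theorem 3(a).* Put $n=n(P)$, so that $c(p^nP)=0$. Under (a), we have $c(p^{n-1}P)\ge1/e>\rho$. Under (b), one of the $n$ differences $c(p^iP)-c(p^{i+1}P)$, for $0\le i<n$, exceeds $\rho$. In either case some $p^iP$ is regular by Proposition 3.1. Then $P$ is regular by Proposition 3.2.

Under (a), Proposition 3.2 also gives $c(P)\ge n-1+1/e$. Theorem 3(a) follows from $\ell(P)\ge\lambda(P)=c(P)-\rho$. ∎

## 4. A uniform bound for arbitrary $e$

Let $n=n(P)\ge1$. If $F$ represents $(P,\chi)$, put
$$\Phi=\bigl(F/F(\pi)\bigr)^{p^n}-1\in\mathcal O[z].$$
This polynomial vanishes at every $\sigma\pi$, because $p^nP$ is rational.

**Lemma 4.1.** *We have $n+\rho\le ep\rho\,(c+\rho)$.*

*Proof.* Choose $\chi$ so that some $\chi(\sigma P-P)$ has order $p^n$. The disc $D_0=D(0,1/(eN))$ contains all the conjugates of $\pi$. Its image under $F/F(\pi)$ therefore contains $D(1,\rho/p^{n-1})$. Looking at the leading term of $y^{p^n}-1$, expanded at $y=1$, gives
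$$v_{D_0}(\Phi)\le p\rho .$$

Let $D_\sigma=D(\sigma\pi,s+\rho)\subset D_0$. Since $F$ has integral coefficients, $v(F/F(\sigma\pi)-1)>\rho$ on $D_\sigma$. Hence $v_{D_\sigma}(\Phi)\ge n+\rho$.

Write $\Phi=U\prod_{i=1}^M(z-a_i)$, where the $a_i$ are the zeros in $D_0$. Then $U\in\mathcal O[z]$ has constant valuation $\beta\ge0$ on $D_0$, and $v_{D_0}(\Phi)=\beta+M/(eN)$.

For any $a$, choose a conjugate $\sigma_0\pi$ nearest to $a$. Then $v(a-\sigma\pi)\le v(\sigma_0\pi-\sigma\pi)$ for $\sigma\ne\sigma_0$. Consequently
$$\sum_\sigma v_{D_\sigma}(z-a)\le(s+\rho)+\delta=c+\rho .$$
Averaging over $\sigma$ and using $ec\ge1$, we obtain
$$n+\rho\le\beta+\frac MN(c+\rho)\le e(c+\rho)\,v_{D_0}(\Phi)\le ep\rho\,(c+\rho).\qquad∎$$

**Lemma 4.2.** *If $\ell(P)=0$, there is an integer $m\ge2$ with*
$$mc\le n+\rho,\qquad c-\rho\le(m-1)\left(\tfrac1e+\rho\right).$$

*Proof.* Choose $\chi$ so that $\chi(\sigma P)$ is nonconstant on $\Sigma$. Since $\ell(P)=0$, the differential $dF$ vanishes in
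$$\mathcal O\otimes_{\mathcal O_K}\Omega^1_{\mathcal O_L/\mathcal O_K}=\bigl(\mathcal O[z]/(h,h')\bigr)\,dz .$$
Write $F'=Rh+Sh'$ with $R,S\in\mathcal O[z]$. After replacing $F$ by $F-Sh$, we may assume that $h$ divides $F'$. Then $\Phi'\in p^nh\,\mathcal O[z]$, and every root of $h$ is a multiple root of $\Phi$. So we can write
$$\Phi=\sum_{m\ge2}a_mh^m,\qquad a_m\in\mathcal O[z],\quad\deg a_m<N .$$

Let $v_0$ denote the least valuation of the coefficients of a polynomial. We claim that
$$v_0(a_m)\ge\beta_m:=n-(m-1)\left(c+\tfrac1e\right)-v(m!).$$
The $\beta_m$ decrease and $\beta_1=n$. Assume the claim for indices below $m$. Then the derivative of $\sum_{i\ge m}a_ih^i$ has $v_0\ge\beta_{m-1}$. Divide this derivative by $h^{m-1}$ and reduce modulo $h$. This shows that the remainder of $ma_mh'$ modulo $h$ has $v_0\ge\beta_{m-1}$.

Since $v(h'(\pi))=\delta$, the polynomial $h'$ has an inverse modulo $h$ in $K[z]$ with $v_0\ge-\delta-1/e\geq -c-1/e$. Multiplying by this inverse and dividing by $m$ proves the claim.

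Let $D=D_L(c)$. The image of $D$ under $F/F(\pi)$ contains a nontrivial $p$-power root of unity, so it contains $D(1,\rho)$. Looking at the linear term of $y^{p^n}-1$ at $y=1$ gives $v_D(\Phi)\le n+\rho$. Hence some $m\ge2$ satisfies
$$mc+\max(0,\beta_m)\le n+\rho .$$
Both inequalities follow, since $v(m!)\le(m-1)\rho$. ∎

*Proof of Theorem 3(b) and Theorem 1(c).* Note that $\rho\le\frac12$ and $p\rho\le\frac32$. Suppose first that $\ell(P)=0$ and $n\ge1$. If $c>\rho$, the two lemmas give $m\le 2ep\rho\le3e$, and then $c\le3+3e\rho$. This last bound also holds if $c\le\rho$. Lemma 4.1 now gives
$$n<\tfrac32e\left(\tfrac72+\tfrac32e\right)<8e^2 .$$

Now let $P$ be any point with $n\ge8e^2$. The point $Q=p^{n-8e^2}P$ has $n(Q)=8e^2$, so $\ell(Q)>0$. By (2.2), $\ell(P)>n-8e^2$. For $n<8e^2$ this inequality is trivial. This proves Theorem 3(b).

If $n\ge16e^2$, then (2.3) gives $c(P)>n-8e^2\ge n\rho$. So Theorem 1(b) applies. ∎

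## 5. Proof of Theorem 2

By [F82, Théorème 1′], the rule $p^{-n}a\otimes(\zeta_j)_j\mapsto a\,d\zeta_n/\zeta_n$ defines an equivariant surjection $\xi:\overline K(1)\to\Omega$. Its kernel consists of the elements of valuation at least $-\rho-v(\mathfrak D_K)$. It extends to $C(1)$. We embed $T_p\Omega$ in $C(1)$ by letting $x$ correspond to $(\xi(p^{-n}x))_n$.

Let $T'=T_p(\mathcal G^D)$, and let $[\ ,\ ]:T\times T'\to\mathbb Z_p(1)$ be the perfect Cartier pairing. For $u\in T$ and $\chi\in T'$, define elements of $T_p\Omega\subset C(1)$ by
$$B(u,\chi)=(\langle u_n,\chi_n\rangle)_n,\qquad B'(u,\chi)=(\langle\chi_n,u_n\rangle)_n .$$
As in [F82], the Leibniz rule applied to the universal character in $A\otimes A^D$ gives
$$\frac{d\chi(P)}{\chi(P)}=\langle P,\chi\rangle+\langle\chi,P\rangle .$$
Thus $B+B'=[\ ,\ ]$. Extend all three pairings $C$-linearly in $u$.

As a function of $u$, the pairing $B$ factors through the equivariant map $T\otimes C\to\operatorname{Lie}\mathcal G\otimes C(1)$ given by $u\mapsto\bigl(\omega\mapsto(u_n^*\omega)_n\bigr)$. The pairing $B'$ factors through the equivariant map $T\otimes C\to\omega_{\mathcal G^D}\otimes C$ given by $u\mapsto du/u$, where $u$ is viewed as a character of $\mathcal G^D$.

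The modules $C(\pm1)$ have no nonzero Galois invariants [Ta]. So the first map kills $V_0$ and the second kills $V_1$. Hence
$$B(u,\chi)=B(\Theta u,\chi)=[\Theta u,\chi].$$
Every character of $\mathcal G[p^n]$ lifts to $T'$, and $\min_\chi v([\Theta u,\chi])=v(\Theta u)$. Therefore
$$\lambda(u_n)=\max\bigl(0,\ n-v(\Theta u)-v(\mathfrak D_K)-\rho\bigr).\tag{5.1}$$

In every case of Theorem 1 we showed that the point is regular, so $\lambda>0$. Part (b) follows from Theorem 1(c) and (5.1).

If $e<p-1$, then $v(\mathfrak D_K)=1-1/e$, and $u_n$ is rational exactly when $\lambda(u_n)=0$. Theorem 1(a) and (5.1) now give both assertions about $u_n$. In particular, $K(u_n)/K$ is tame if and only if $v(\Theta u)\ge n-1$. Taking $n=1$ gives the tameness criterion.

If $\dim\mathcal G>0$, then $\Theta$ is a nonzero idempotent, so $v(\Theta)\le0$. The highest break of a compositum is the maximum of the highest breaks, which gives the remaining formula. ∎

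## 6. Proof of Theorem 3(c)

Put $Q=p^{n-1}P$. The logarithm is injective on points of valuation greater than $\rho$, so $0<v(Q)\le\rho<1$. By (2.2), it suffices to prove $\ell(Q)=1-v(Q)$.

Take $\pi,h,\delta$ for the Galois closure of $K(Q)$, and write $v(Q)=m\,v(\pi)$. Then $Q=q(\pi)$ for a polynomial vector
$$q(z)=z^m(a+a_1z+\cdots)\in W[z]^g,\qquad a\not\equiv0\pmod p .$$
The series $[p](q(z))=paz^m+O(z^{m+1})$ vanishes at $\pi$. By Weierstrass division it equals $h(z)w(z)$ with $w\in W[[z]]^g$. The lowest term of $w$ is $(p/h(0))az^m$, and $p/h(0)$ is a unit. Hence $v(w(\pi))=v(Q)$.

Let $J$ be the Jacobian matrix of $[p]$. Since $[p]^*\omega=p\omega$ for invariant $\omega$, the matrix $J$ is $p$ times an invertible matrix. Differentiating at $\pi$ gives $J(Q)q'(\pi)=h'(\pi)w(\pi)$. So $v(q'(\pi))=\delta+v(Q)-1$, which says that $\ell(Q)=1-v(Q)$. ∎

## 7. Proof of Theorem 4

Here $K=W[1/p]$. Let $(\mathbb M,\mathsf F,\mathsf V)$ be the contravariant Dieudonné module of $G_0$, and put $M=\mathbb M/p\mathbb M$. Let $X\cong\mathbb A_k^{gr}$ be the space of complements $\Lambda$ to $\mathsf FM$ in $M$.

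A *datum* is a finite set $I$ with a permutation $\tau$ and labels $\epsilon_i\in\{0,1\}$, such that the word along each cycle is not a power of a shorter word. Let $M(I)$ have basis $(m_i)_{i\in I}$, with
$$\mathsf Fm_{\tau^{-1}i}=(1-\epsilon_i)m_i,\qquad\mathsf Vm_i=\epsilon_im_{\tau^{-1}i},$$
and let $\Lambda(I)$ be the span of the $m_i$ with $\epsilon_i=1$. We use the following known results.

1. Lifts $\mathcal G$ of $G_0$ correspond to direct summands of $\mathbb M$ whose reduction $\Lambda$ lies in $X$. Finite flat commutative $p$-group schemes over $W$ are anti-equivalent to finite Honda systems, compatibly with duality, and $\mathcal G[p]$ corresponds to $(M,\Lambda)$ [F77, Ch. IV; Co].
2. The generic fibre functor on these group schemes is fully faithful, and its image is stable under subobjects [Ra].
3. The semisimple Honda systems killed by $p$ are exactly the $(M(I),\Lambda(I))$ [FL, §§4, 9].
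4. We have $M\cong M(I)$ for a datum that is unique up to isomorphism. This is Kraft's theorem; see [M01].
5. For $(g,r)=m(a,b)$ with $a,b$ coprime, the Dieudonné module of $H_{a,b}^m$ is generated by elements $f_i$, $i\ge0$, with $\mathsf Ff_i=f_{i+g}$, $\mathsf Vf_i=f_{i+r}$ and $pf_i=f_{i+g+r}$. If $G_0[p]\cong H_{a,b}^m[p]$, then $G_0\cong H_{a,b}^m$ [Oo].

Identify $M$ with $M(I)$. Order the sequences $w_i=(\epsilon_{\tau i},\epsilon_{\tau^2i},\dots)$ lexicographically, and put
$$\nu=\#\{(i,j):\epsilon_i=0,\ \epsilon_j=1,\ w_i<w_j\}.\tag{7.1}$$

**Proof of (a).** Wild inertia is a normal pro-$p$ subgroup of $\operatorname{Gal}(\overline K/K)$ with quotient of order prime to $p$. So a Galois representation over $\mathbb F_p$ is tame if and only if it is semisimple. By (1)–(4), $\mathcal G[p]$ is tame exactly when $\Lambda$ lies in
$$Z=\operatorname{Aut}(M)\cdot\Lambda(I).$$
In particular, all tame $\mathcal G[p]$ are isomorphic.

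We now compute $\operatorname{End}(M)$; compare [M04]. Write $xm_j=\sum_ix_{ij}m_i$, and call $(\epsilon_i,\epsilon_j)$ the type of $(i,j)$. The map $x$ commutes with $\mathsf F$ and $\mathsf V$ if and only if
$$\begin{cases}x_{ij}=x_{\tau^{-1}i,\tau^{-1}j}^{\,p}&\text{in types }(0,0)\text{ and }(1,1),\\ x_{ij}=0&\text{in type }(1,0),\\ x_{\tau^{-1}i,\tau^{-1}j}=0&\text{in type }(0,1).\end{cases}$$

Consider one $\tau$-orbit of pairs. If $w_i=w_j$, the labels agree along the whole orbit, and there are finitely many solutions on it. Otherwise, cut the orbit into segments, each beginning at a pair with unequal labels. On each segment the entries are successive $p$-th powers of the first entry. That entry is free if the segment begins with type $(0,1)$ and the next segment begins with type $(1,0)$. In all other cases it is zero. Every pair on a free segment has $w_i>w_j$.

Thus $\operatorname{End}(M)=\mathfrak e\oplus\mathfrak n$. Here $\mathfrak e$ is a finite ring supported on the pairs with $w_i=w_j$, and it preserves $\Lambda(I)$. The summand $\mathfrak n$ is a nilpotent ideal supported on the pairs with $w_i>w_j$. It is an affine space of dimension $gr-\nu$, whose coordinates are the $x_{ij}$ of type $(0,1)$ with $w_i>w_j$.

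It follows that $Z$ is the orbit of $\Lambda(I)$ under the unipotent group $U=1+\mathfrak n$. The stabilizer is defined by the vanishing of all entries of type $(0,1)$, so it is trivial as a scheme. Orbits of unipotent groups on affine varieties are closed, by the Kostant–Rosenlicht theorem. Hence $Z$ is closed and $Z\cong U\cong\mathbb A^{gr-\nu}$.

**Proof of (b).** By (a), every lift is tame if and only if $\nu=0$. Order $I$ by the sequences $(\epsilon_i,w_i)$. Ties occur only between different cycles, and we break them by a fixed ordering of the cycles. Let $I_t=\{i:\epsilon_i=t\}$. Then $I_0<I_1$, and $\tau$ is increasing on each $I_t$.

The condition $\nu=0$ says that $\tau I_1<\tau I_0$. It forces the datum to be
$$I=\{0,\dots,g+r-1\},\qquad I_0=\{0,\dots,r-1\},\qquad\tau i\equiv i+g\pmod{g+r}.$$
Conversely, these formulas define a datum, since the numbers of zeros and ones in each cycle are coprime. As $\tau$ is increasing on $I_0$ and on $I_1$, the map $i\mapsto(\epsilon_i,w_i)$ is nondecreasing. Since $\tau I_1<\tau I_0$, we get $\nu=0$.

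For this datum, $m_i\mapsto f_{\tau i}$ identifies $M(I)$ with the reduction of the module in (5). So (b) follows from (4) and (5).

**Proof of (c).** The polarization gives a perfect alternating form on $\mathbb M$. The dual of a tame Galois module is tame, so $\Lambda\mapsto\Lambda^\perp$ preserves $Z$. The adjoint $*$ preserves $\mathfrak n$, which is the identity component of $\operatorname{End}(M)$.

Take $\Lambda\in Z$ and write $\Lambda^\perp=\gamma\Lambda$ with $\gamma\in U$. Taking orthogonal complements gives $\Lambda=(\gamma^*)^{-1}\gamma\Lambda$. Since $U$ acts freely on $Z$, we have $\gamma^*=\gamma$.

The order of $\gamma$ is a power of the odd prime $p$. So some power $\gamma_1$ of $\gamma$ satisfies $\gamma_1^2=\gamma$. Then
$$(\gamma_1\Lambda)^\perp=\gamma_1^{-1}\gamma\Lambda=\gamma_1\Lambda .$$
Lift $\gamma_1\Lambda\in Z$ to a Lagrangian direct summand of $\mathbb M$. This gives a polarized lift of the $p$-divisible group with tame $p$-torsion. The Serre–Tate theorem and Grothendieck's existence theorem give the required abelian scheme. ∎

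**Recovering (B).** Let $\mathcal F$ be strict of dimension $g$. Modulo $p$, write $[p](X)=\theta(X^q)$, where $q=p^j$ and the homomorphism $\theta$ has nonzero linear part. Strictness says that this linear part is invertible. Hence $p\mathbb M=\mathsf F^j\mathbb M$.

The fixed vectors of $p^{-1}\mathsf F^j$ form an $\mathsf F$-stable $W(\mathbb F_q)$-lattice spanning $\mathbb M$. Lifting a basis of this lattice modulo $\mathsf F$ shows that the special fibre of $\mathcal F$ is $H_{1,j-1}^g$. The same holds for $\mathcal L^g$, where $\mathcal L$ is the Lubin–Tate group with $[p](X)=pX+X^q$.

By Theorem 4(a) and (b), $\mathcal F[p]\cong\mathcal L[p]^g$. For a nonzero point $P$, the ring $W[x_1,\dots,x_g]$ is the image of the affine algebra of this group scheme. It is therefore $W[(-p)^{1/(q-1)}]$, the ring of integers of a tame extension.
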